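# The exact minimax risk of the generalized orthogonal Procrustes problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** A cloud of $k$ points in $\mathbb R^d$ is observed $N$ times, each time after an unknown orthogonal transformation and with Gaussian noise of level $\sigma$. Pumir, Singer and Boumal showed that the minimax risk has order $\sigma^4/N$ for large $\sigma$, and left its dependence on the dimensions open. We determine the risk up to a factor $1+o(1)$. At high noise and small relative error, we obtain the sharp constant uniformly over all $d\le k$. When $d=o(k)$, we obtain it for every sample size, across two phase transitions, and for arbitrarily degenerate clouds. If also $k=o(Nd)$, the same formula holds at every noise level. With no restriction on the cloud and $d=o(k)$, the risk is $(1+o(1))\,\sigma^2d\max\{k/N,\sqrt{dk/N}\}$.

## 1. Introduction

Let the columns of $X\in\mathbb R^{d\times k}$, with $d\le k$, be an unknown cloud of labeled points. The data are

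$$Y_i=Q_iX+\sigma E_i,\qquad i=1,\dots,N. \tag{1}$$

The $Q_i$ are Haar distributed on the orthogonal group $\mathcal O(d)$, and we call them rotations. The $E_i$ have standard Gaussian entries, everything is independent, and $\sigma$ is known. Only the orbit of $X$ is identifiable, so we measure errors by

$$\rho(X,\hat X)=\min_{Q\in\mathcal O(d)}\|X-Q\hat X\|,$$

where $\|\cdot\|$ is the Frobenius norm. The minimax risk over a class $\mathcal X$ is

$$R(\mathcal X)=\inf_{\hat X}\sup_{X\in\mathcal X}\mathbb E\rho^2(X,\hat X),$$

with randomized estimators allowed. Write $s_1(X)\ge\dots\ge s_d(X)$ for the singular values, and set

$$\mathcal X_\eta=\{X:\|X\|^2\le d,\ s_d(X)\ge\eta\},\qquad 0\le\eta\le1 .$$

The main theorem of Pumir, Singer and Boumal [1] gives the order $\sigma^4/N$ for $R(\mathcal X_\eta)$ at large $\sigma$. Its constants depend on $d$, $k$ and $\eta>0$. We find the risk itself, and allow all five parameters to vary together. The answer involves

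$$\gamma=\frac{\sigma^2k}{N},\qquad \theta=\sigma^2\sqrt{\frac{dk}{N}},\qquad \omega=\max\{\gamma,\theta\},\qquad \kappa=k-\frac{3d-1}{4}\in\Big[\frac k4,k\Big]. \tag{2}$$

It also involves the fraction of a rotation that one noisy copy reveals:

$$m_d(s)=\frac1d\,\mathbb E\big\|\mathbb E[Q\mid sQ+E]\big\|^2, \tag{3}$$

where $E$ is a $d\times d$ standard Gaussian matrix.

Sections 2 and 3 describe and analyze three estimators. Section 4 gives matching lower bounds and the precise statements of our three results.

- For all $d\le k$, at high noise and small relative error (Theorem 1),
$$R(\mathcal X_\eta)\sim\frac{\sigma^4d^2}{N\eta^2}\Big(k-\frac{3d-1}4\Big).$$
- For $d=o(k)$ and every $\eta\in[0,1]$ (Theorem 2),
$$R(\mathcal X_\eta)\sim d\,\min\Big\{1,\ \theta,\ \frac{\gamma}{m_d(\eta/\sigma)}\Big\}.$$
This holds for every $N$ at high noise, and for every $\sigma$ when $k=o(Nd)$.
- For $d=o(k)$ and all $N$ and $\sigma$, $R(\mathbb R^{d\times k})\sim d\omega$ (Theorem 3).

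Limits are taken along arbitrary sequences of parameters $(d,k,N,\sigma,\eta)$, and $a\sim b$ means $a/b\to1$. In proofs we pass freely to subsequences along which the relevant quantities converge in $[0,\infty]$. The letter $C$ denotes absolute constants, and $\|A\|_{L^2}^2=\mathbb E\|A\|^2$.

### Related work

The Gram estimator is due to [1]. The high-probability upper bound there already has the order $\sigma^4d^2k/(N\eta^2)$, but the lower bound does not match it. The exponent of $\sigma$ is understood for general group actions and latent-variable models [2, 5], as is the structure of the Fisher information at high noise [3].

The closest work on sharp constants is by Balanov, Bendory and Edidin [4], who show that moment estimators are efficient to leading order at low signal-to-noise ratio. They fix the dimension and the signal, let $N\to\infty$ before $\sigma\to\infty$, and leave the joint limit open. For fixed $d$ and $k$, the constant in Theorem 1 is the one that their expansion of the Fisher information predicts. The analyses of least squares in [6, 7] concern noise levels at which the rotations can be estimated. For $d=1$, model (1) is a symmetric Gaussian mixture, whose high-dimensional rates are studied in [8].

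Several of our tools come from other problems. The overlap formula in Lemma 2 is known for fixed rank [9, 10]. Bayes risks for spiked matrices with proportional dimensions are surveyed in [11], and the optimality of principal components under invariant priors is discussed in [12]. We use the van Trees inequality [13], integration by parts on the group as in Wahl [14], the second moment arguments of [15, 16], and Gaussian noise splitting [17].

## 2. Estimation from invariant features

### 2.1 The empirical Gram matrix

Let $G=X^TX$ and

$$\hat G=\frac1N\sum_iY_i^TY_i-d\sigma^2I_k .$$

Let $\lambda_1\ge\dots\ge\lambda_k$ be the eigenvalues of $\hat G$. Let $\hat V\in\mathbb R^{k\times d}$ contain its $d$ leading orthonormal eigenvectors, and put $\hat P=\hat V\hat V^T$.

Stack the $Y_i$ vertically and multiply on the left by an orthogonal matrix whose first $d$ rows are $N^{-1/2}[Q_1^T\cdots Q_N^T]$. This gives

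$$\hat G=\check X^T\check X+W,\qquad \check X=X+\frac{\sigma}{\sqrt N}\Gamma_1,\qquad W=\frac{\sigma^2}{N}\Gamma_2^T\Gamma_2-d\sigma^2I_k. \tag{4}$$

Even conditionally on the $Q_i$, the matrices $\Gamma_1$ and $\Gamma_2$ are independent and standard Gaussian, with $d$ and $(N-1)d$ rows.

The $k$ singular values of an $n\times k$ standard Gaussian matrix lie within $\sqrt k+u$ of $\sqrt n$ with probability at least $1-2e^{-u^2/2}$ [18, Cor. 5.35]. Hence

$$\mathbb E\|\check X-X\|_{\rm op}^4\le C\gamma^2,\qquad \mathbb E\|W\|_{\rm op}^4\le C\omega^4, \tag{5}$$

and, when $k\to\infty$,

$$\lambda_{d+1}\le\lambda_{\max}(W)\le\gamma+2\theta+o_{\mathbb P}(\omega). \tag{6}$$

Weyl's inequality gives $|\lambda_j|\le\|W\|_{\rm op}$ for $j>d$, so

$$\|(I-\hat P)\check X^T\check X\|_{\rm op}\le2\|W\|_{\rm op}. \tag{7}$$

### 2.2 Estimation algorithms

**Algorithm 1** (the Gram estimator of [1]). Return $\tilde X=\operatorname{diag}\big(\sqrt{(\lambda_j)_+}\big)_{j\le d}\hat V^T$.

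When the relative error is not small, the leading eigenvalues are biased. The second algorithm keeps only the eigenvectors, and refits the cloud inside their span.

**Algorithm 2.**

1. Draw standard Gaussian matrices $E_i'$ and put $\tau=(d/k)^{1/8}$. Form $Y_i'=Y_i+\tau\sigma E_i'$ and $Y_i''=Y_i-\sigma E_i'/\tau$. The noises in these two samples are independent.
2. Compute $\hat V$ from the $Y_i'$.
3. Apply Algorithm 1 to the $d\times d$ matrices $Y_i''\hat V$, with noise level $\sigma\sqrt{1+\tau^{-2}}$, to get $\tilde A$. Return $\tilde A\hat V^T$.

At intermediate noise levels we add a one-step correction in the manner of Le Cam. It uses a denoiser $f$ for the channel in (3), constructed in Appendix C. We state it in units where $\sigma=1$.

**Algorithm 3.**

1. Split the data into two batches of size $\lfloor\varepsilon N\rfloor$ and a third batch with the remaining $n$ observations. Compute $\hat V$ and $\hat P$ from the first batch.
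2. Apply Algorithm 1 to the matrices $Y_i\hat V$ of the second batch, to get $\tilde A$. Raise its singular values below $\eta$ to $\eta$, and call the result $\hat A$. Put $B=\eta\hat A^{-1}$.
3. On the third batch form $Z_i=Y_i\hat VB+E_i'(I-B^TB)^{1/2}$, with fresh standard Gaussian $E_i'$. Return
$$\hat X=\hat A\hat V^T+\frac1{n\,m_d(\eta)}\sum_i f(Z_i)^TY_i(I-\hat P).$$

## 3. Stability of the estimators

### 3.1 First-order sensitivity of Gram inversion

The Powers–Størmer inequality [19] states that $\|G^{1/2}-G'^{1/2}\|^2\le\|G-G'\|_*$ for positive semidefinite matrices, where $\|\cdot\|_*$ is the nuclear norm. The left side bounds $\rho^2$ between the corresponding clouds. The matrix $\tilde X^T\tilde X-\check X^T\check X$ has rank at most $2d$ and operator norm at most $2\|W\|_{\rm op}$. Therefore, for every $X$,

$$\rho^2(\check X,\tilde X)\le4d\|W\|_{\rm op},\qquad \mathbb E\rho^2(X,\tilde X)\le Cd\omega. \tag{8}$$

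For sharp constants we need a finer bound, whose remainder does not involve the condition number.

**Lemma 1.** *Suppose $s_d(\check X)\ge s>0$ and $\|W\|_{\rm op}\le\varepsilon s^2$, with $\varepsilon\le1/4$. Let $P$ project onto the row space of $\check X$. Then*

$$s\,\rho(\check X,\tilde X)\le\|PW(I-P/2)\|+C\varepsilon\sqrt d\,\|W\|_{\rm op}.$$

*Proof.* For $u\in[0,1]$ let $G_u=\check X^T\check X+uW$. Its eigenvalues satisfy $\mu_i\ge(1-\varepsilon)s^2$ for $i\le d$ and $|\mu_j|\le\varepsilon s^2$ for $j>d$. So its leading rank-$d$ projector $P_u$ is smooth in $u$. In an eigenbasis of $G_u$, the derivative $\dot P_u$ is block off-diagonal, with entries $W_{ij}/(\mu_i-\mu_j)$ for $i\le d<j$. Thus $\|P_u-P\|\le C\varepsilon\sqrt d$.

The rank-$d$ matrices $T_u=P_uG_u$ join the Gram matrices of $\check X$ and $\tilde X$. If $X_u^TX_u=T_u$, the $\rho$-speed of this path is at most the norm of any solution of $X_u^T\dot X+\dot X^TX_u=\dot T_u$. Indeed, two solutions differ by an infinitesimal rotation of $X_u$.

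In the eigenbasis take $X_u=[\operatorname{diag}(\sqrt{\mu_i}),0]$. One solution is $\dot X_{ij}=\sqrt{\mu_i}W_{ij}/(\mu_i\pm\mu_j)$, with the plus sign for $j\le d$ and the minus sign for $j>d$. Its squared norm is

$$\sum_{i,j\le d}\frac{W_{ij}^2}{2(\mu_i+\mu_j)}+\sum_{i\le d<j}\frac{\mu_iW_{ij}^2}{(\mu_i-\mu_j)^2}\le\frac{1+C\varepsilon}{s^2}\|P_uW(I-P_u/2)\|^2 .$$

Replace $P_u$ by $P$, use $\|PW\|\le\sqrt d\|W\|_{\rm op}$, and integrate over $u$. ∎

### 3.2 Upper bounds on the risk

**Proposition 1.** *Suppose $\gamma\le\theta=o(\eta^2)$. Uniformly over $s_d(X)\ge\eta$, Algorithm 1 satisfies*

$$\big(\mathbb E\rho^2(X,\tilde X)\big)^{1/2}\le(1+o(1))\Big(\sqrt{d\gamma}+\frac\theta\eta\sqrt{d\kappa/k}\Big).$$

*Proof.* Since $\|\check X-X\|_{L^2}=\sqrt{d\gamma}$, it remains to bound $\rho(\check X,\tilde X)$. The projector $P$ of Lemma 1 is independent of $W$. By (4),

$$\mathbb E\|PWP\|^2=\frac{\sigma^4}{N^2}\big[(N-1)d^2(d+1)+d^3\big]\le\frac{\sigma^4d^2(d+1)}N,\qquad \mathbb E\|PW(I-P)\|^2\le\frac{\sigma^4d^2(k-d)}N .$$

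Hence $\mathbb E\|PW(I-P/2)\|^2\le\sigma^4d^2\kappa/N=d\theta^2\kappa/k$.

Fix a small $\varepsilon$, and consider the event where $\|\check X-X\|_{\rm op}\le\varepsilon\eta$ and $\|W\|_{\rm op}\le\varepsilon\eta^2$. By Lemma 1 and (5), it contributes at most $(1+C\varepsilon)d\theta^2\kappa/(k\eta^2)$ to $\mathbb E\rho^2(\check X,\tilde X)$. By (5), its complement has probability at most $C\varepsilon^{-4}(\gamma/\eta^2+\theta^2/\eta^4)^2$. By (8) and Cauchy–Schwarz, the complement contributes at most

$$C\varepsilon^{-2}\frac{\theta}{\eta^2}\Big(d\gamma+\frac{d\theta^2}{\eta^2}\Big),$$

which is negligible. Now let $\varepsilon\downarrow0$. ∎

The error of the leading eigenspace is described by

$$r(x)=\min\Big\{x,\frac{\gamma x+\theta^2}{x+\gamma}\Big\}.$$

This function equals $x$ on $[0,\theta]$, and then moves monotonically from $\theta$ towards $\gamma$. In particular $r\le\omega$.

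**Lemma 2.** *Suppose $d=o(k)$. Let $v$ be a right singular vector of $X$ with singular value $s$. Uniformly over $X$ and $v$,*

$$s^2\,\mathbb E\|(I-\hat P)v\|^2\le r(s^2)+o(\omega).$$

*If moreover $\gamma=o(\theta)$ and $s^2/\theta\to a\in(1,\infty)$, then $\mathbb E\|(I-\hat P)v\|^2\to a^{-2}$.*

*Proof.* See Appendix B.

**Proposition 2.** *Suppose $d=o(k)$. Uniformly over all $X$, Algorithm 2 has risk at most $\sum_jr(s_j(X)^2)+o(d\omega)$.*

*Proof.* The loss equals $\|X(I-\hat P)\|^2+\rho^2(X\hat V,\tilde A)$. Lemma 2 bounds the expectation of the first term, since the added noise multiplies $\gamma$ and $\theta$ by $1+\tau^2\to1$. For the second term, condition on the $Q_i$ and $Y_i'$, and apply (8) with $d$ in place of $k$. This gives the bound $Cd\,\tau^{-2}\theta\sqrt{d/k}=o(d\omega)$. ∎

**Proposition 3.** *Suppose $d=o(k)$, $k=o(Nd)$, and $\eta^2/(d\sigma^2)$ converges in $(0,\infty)$. For each $\varepsilon\in(0,1/4)$, the denoiser can be chosen so that Algorithm 3 has risk at most $(1+C\varepsilon+o(1))\,d\gamma/m_d(\eta/\sigma)$, uniformly over $s_d(X)\ge\eta$.*

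*Proof.* See Appendix C.

## 4. Statistical optimality

We now state the main results. The first places no restriction on the dimensions.

**Theorem 1.** *Let $1\le d\le k$. Suppose $\limsup\eta<1$, $\eta^2=o(d\sigma^2)$ and $\theta=o(\eta^2)$. Then*

$$R(\mathcal X_\eta)\sim\frac{\sigma^4d^2}{N\eta^2}\Big(k-\frac{3d-1}{4}\Big),$$

*and Algorithm 1 attains this risk asymptotically.*

The condition $\theta=o(\eta^2)$ says exactly that the right side is $o(d\eta^2)$, that is, small relative to the signal. For clouds with many points, all three conditions can be removed as follows.

**Theorem 2.** *Suppose $d=o(k)$, and let $\eta\in[0,1]$ be arbitrary.*

1. *If $d\sigma^2\to\infty$, or if $k=o(Nd)$, then*
$$R(\mathcal X_\eta)\sim d\min\Big\{1,\theta,\frac\gamma{m_d(\eta/\sigma)}\Big\},$$
*where the last entry is $+\infty$ for $\eta=0$.*
2. *If $k/(Nd)\to\infty$, then $R(\mathcal X_\eta)\sim d\gamma/(1+\gamma)$.*

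When $d\sigma^2\to\infty$, inequality (9) below turns the first formula into three phases.

| Sample size | Asymptotic minimax risk |
|---|---|
| $N\le\sigma^4dk$ | $d$, the risk of the zero estimator |
| $\sigma^4dk\le N\le\sigma^4dk/\eta^4$ | $\sigma^2d\sqrt{dk/N}$ |
| $N\ge\sigma^4dk/\eta^4$ | $\sigma^4d^2k/(N\eta^2)$ |

**Theorem 3.** *Suppose $d=o(k)$. For arbitrary $N\ge1$ and $\sigma>0$,*

$$R(\mathbb R^{d\times k})\sim\sigma^2d\max\Big\{\frac kN,\sqrt{\frac{dk}N}\Big\},$$

*and Algorithm 2 attains this risk asymptotically.*

In the proofs of Sections 4.1–4.3 we rescale the cloud, the class and the data so that $\sigma=1$.

### 4.1 Linearizing the posterior mean of a rotation

Let $F(A)=\log\mathbb E\,e^{\langle A,Q\rangle}$, with $Q$ Haar distributed on $\mathcal O(d)$. This function is convex, nonnegative, and invariant under left and right rotations. The likelihood ratio of one observation against pure noise is $\exp(F(YX^T)-\|X\|^2/2)$. The posterior mean of the rotation and the score are

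$$\bar Q=\nabla F(YX^T),\qquad S=\bar Q^TY-X .$$

We control them uniformly in the dimension through the following inequality. We include a proof, and claim no priority for it.

**Lemma 3.** *For every $d$ and every $A\in\mathbb R^{d\times d}$, $F(A)\le\|A\|^2/(2d)$.*

*Proof.* See Appendix A.

**Lemma 4.** *Let $D=\bar Q-YX^T/d$. Then*

$$\|D\|\le\frac{\|YX^T\|}d,\qquad \mathbb E\|D\|^2\le\frac{\|XX^T\|^2}{d^2},\qquad \mathbb E\|\bar Q\|^2\le\frac{\|X\|^2}d .$$

*Proof.* Put $A=YX^T$. By convexity, $F(d\bar Q)\ge F(A)+\langle\bar Q,d\bar Q-A\rangle$. With Lemma 3 this gives

$$\tfrac d2\|\bar Q\|^2\le\langle\bar Q,A\rangle-F(A),\qquad\text{equivalently}\qquad \|D\|^2\le\frac{\|A\|^2}{d^2}-\frac{2F(A)}d .$$

The first claim follows from $F\ge0$. For the other two, note that $\mathbb EF(A)\ge\|X\|^2/2$, because the difference is a Kullback–Leibler divergence. Also $\mathbb E\|A\|^2=\|XX^T\|^2+d\|X\|^2$ and $\mathbb E\langle\bar Q,A\rangle=\mathbb E\langle Q,A\rangle=\|X\|^2$. ∎

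The last bound, together with comparison to the best linear predictor of $Q$, yields

$$\frac{s^2}{d+s^2}\le m_d(s)\le\min\Big\{1,\frac{s^2}d\Big\}. \tag{9}$$

### 4.2 Lower bound in arbitrary dimension

*Proof of Theorem 1.* With $\sigma=1$ we have $\gamma=\theta^2/d$, which is $o(\theta^2/\eta^2)$ and $o(\theta)$. So Proposition 1 gives the upper bound. The lower bound takes four steps.

*Step 1: a chart.* Fix a small $\delta>0$. Let $J=[I_d,0]$, and let $\mathcal H$ be the space of $d\times k$ matrices $H=[H_1,H_2]$ whose $d\times d$ block $H_1$ is symmetric. Consider

$$X=\eta J+H,\qquad H=\tfrac{\delta\eta}2J+\Xi,\qquad \Xi\in\mathcal H,\quad\|\Xi\|_{\rm op}\le\tfrac{\delta\eta}2 .$$

Then $H_1\succeq0$ and $\|H\|_{\rm op}\le\delta\eta$. The singular values of $X$ lie between $\eta$ and $s:=(1+\delta)\eta$. By the first hypothesis of the theorem, these clouds belong to the class when $\delta$ is small.

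For $Z=[Z_1,Z_2]$, let $\phi=\phi(Z)$ be the Frobenius projection of $Z_1/\eta$ onto the unit ball of the operator norm. Define $h(Z)=\phi^T(Z-\eta\phi J)$. This is invariant under left rotations of $Z$, and $\phi(X)=I$.

The map $Z\mapsto\eta\phi J$ is a projection onto a convex set, so both it and $Z\mapsto Z-\eta\phi J$ are 1-Lipschitz. From

$$h(Z)-H=\phi^T\big[(Z-\eta\phi J)-H\big]+(\phi-I)^TH$$

and invariance, we get $\|h(Z)-H\|\le(1+\delta)\rho(X,Z)$. Given an estimator $\hat X$, project $h(\hat X)$ onto the convex set of admissible $H$. The result $\hat H$ satisfies $\|\hat H-H\|\le(1+\delta)\rho(X,\hat X)$.

*Step 2: a prior.* Give $\Xi$ the density

$$\pi\propto\chi^2e^{-\|\Xi\|^2/(2v)},\qquad \chi=\Big(1-\frac{2\|\Xi\|_{\rm op}}{\delta\eta}\Big)_+,\qquad v=\frac{c\,\delta^2\eta^2}k .$$

For a small absolute constant $c$, the Gaussian mean of $\chi^2$ is at least $1/2$. Since $\chi$ is $2/(\delta\eta)$-Lipschitz,

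$$\mathbb E\|\nabla\log\pi\|^2\le C\Big(\frac1{\delta^2\eta^2}+\frac{dk}v\Big)\le\frac{C\theta^2}{\delta^2\eta^4}\,Nk\eta^2=o(Nk\eta^2).$$

*Step 3: the score.* Let $\Lambda=\operatorname{diag}(\frac12I_d,I_{k-d})$, and write

$$S=X\Big(\frac{E^TE}d-I\Big)+\frac{X(Y^TY-E^TE)}d+D^TY .$$

For the first term, the covariance of a Wishart matrix gives

$$\mathbb E\Big\|X\Big(\frac{E^TE}d-I\Big)\Lambda\Big\|^2=\frac{\|X\|^2\|\Lambda\|^2+\|X\Lambda\|^2}d\le(1+2\delta)^2\eta^2\kappa .$$

The second term has $L^2$ norm at most $(2s^2\sqrt{dk}+s^3\sqrt d)/d$. This is $o(\eta\sqrt k)$ because $s^2=o(d)$.

For the third term, Lemma 4 gives $\|D\|_{L^2}\le s^2/\sqrt d$ and $\mathbb E\|D\|^4\le Cs^4$. Also $\mathbb E\|Y\|_{\rm op}^8\le Ck^4$. Thus

$$\mathbb E\|D^TY\|^2\le\|D\|_{L^2}\big(\mathbb E\|D\|^2\|Y\|_{\rm op}^4\big)^{1/2}\le\frac{Cs^3k}{\sqrt d}=o(\eta^2k).$$

Altogether $\mathbb E\|S\Lambda\|^2\le((1+2\delta)^2+o(1))\eta^2\kappa$, uniformly on the support of the prior.

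*Step 4: van Trees.* The map $H\mapsto H\Lambda$ is self-adjoint on $\mathcal H$, with trace $d(d+1)/4+d(k-d)=d\kappa$. Let $S_i$ be the score of $Y_i$. Integration by parts in $H$ gives

$$d\kappa=\mathbb E\Big\langle\hat H-H,\Big(\nabla\log\pi+\sum_iS_i\Big)\Lambda\Big\rangle .$$

Given $H$, the $S_i$ are independent and centered. By Cauchy–Schwarz,

$$\mathbb E\|\hat H-H\|^2\ge\frac{d^2\kappa}{((1+2\delta)^2+o(1))N\eta^2}.$$

Combine this with Step 1 and let $\delta\downarrow0$. ∎

### 4.3 Lower bounds for clouds with many points

Take $X=sV^T$, where $V$ is uniform among $k\times d$ matrices with orthonormal columns. Let $P=VV^T$, and define

$$\ell(s)=\frac1d\min_\Pi\mathbb E\operatorname{Tr}\big(P(I-\Pi)\big),$$

where $\Pi$ ranges over rank-$d$ projectors computed from the data. If the range of $\Pi$ contains the rows of $\hat X$, then $\rho(X,\hat X)\ge\|X(I-\Pi)\|$. Therefore

$$R(\mathcal X)\ge ds^2\ell(s) \tag{10}$$

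for every class $\mathcal X$ containing these clouds. The function $\ell$ is nonincreasing, because one can add noise to the data and rescale.

**Proposition 4.** *Suppose $d=o(k)$.*

- *(a) In all cases, $\ell(s)\ge(1-o(1))\,\gamma/(\gamma+s^2m_d(s/\sigma))$.*
- *(b) If $\limsup s^2/\theta<1$, then $\ell(s)\to1$.*
- *(c) If $\gamma=o(\theta)$ and $s^2/\theta\to a\in[1,\infty)$, then $\ell(s)\to a^{-2}$.*

*Proof.* Write $\mathcal Y$ for the data and $\bar P=\mathbb E[P\mid\mathcal Y]$. Parts (a) and (c) rest on the exact identity

$$k\bar P-dI=\mathbb E\Big[X^T\sum_i\bar Q_i^TY_i(I-P)\,\Big|\,\mathcal Y\Big]. \tag{11}$$

To prove it, put $T=X^T\sum_iS_i$ and $\Omega=e_pe_q^T-e_qe_p^T$. The flow $V\mapsto e^{u\Omega}V$ preserves the prior. Along it, $P$ has derivative $\Omega P-P\Omega$, and the log-likelihood has derivative $T_{qp}-T_{pq}$. Thus

$$\mathbb E\big[(\Omega P-P\Omega)_{jp}+P_{jp}(T_{qp}-T_{pq})\mid\mathcal Y\big]=0 .$$

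Summing over $p$ gives $k\bar P-dI=\mathbb E[P(T-T^T)\mid\mathcal Y]$. Right invariance of $F$ makes each $S_iX^T$ symmetric. So $TP$ is symmetric, and $PT^T=TP$. Since $PT=T$ and $X(I-P)=0$, identity (11) follows.

Given $X$, the matrix $Y_i(I-P)=E_i(I-P)$ is independent of $Y_iX^T$. So for any $d\times d$ matrices of the form $\psi_i=\psi(Y_iX^T)$,

$$\mathbb E\Big\|X^T\sum_i\psi_i^TY_i(I-P)\Big\|^2=s^2N(k-d)\,\mathbb E\|\psi_1\|^2. \tag{12}$$

*(a)* Let $\Pi$ be optimal and write $\ell=\ell(s)$. We have

$$\|P\Pi(I-P)\|^2=\operatorname{Tr}(P\Pi)-\|P\Pi P\|^2\le\operatorname{Tr}(P\Pi)-\operatorname{Tr}(P\Pi)^2/d .$$

By Jensen's inequality, its expectation is at most $d\ell(1-\ell)$. Take the inner product of (11) with $\Pi$, and take expectations. On the right side, $\Pi$ may be replaced by $P\Pi(I-P)$. Cauchy–Schwarz and (12) give

$$(1-\ell-d/k)_+^2\le\frac{s^2m_d(s)}\gamma\,\ell(1-\ell).$$

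If $\ell\to1$, there is nothing to prove. Otherwise $d/k=o(1-\ell)$, and the claim follows by rearranging.

*(b)* Let $L_X$ be the likelihood ratio of all the data against pure noise, and let $\bar L$ be its prior mean. For two clouds $X,X'$ put $q=\|V^TV'\|^2=\langle P,P'\rangle$, and let $\alpha=s^4/\theta^2$. Under pure noise, Lemma 3 gives

$$\mathbb E_0[L_XL_{X'}]=e^{NF(X'X^T)}\le e^{\alpha kq/2}.$$

Fix $\beta$ with $\limsup\alpha<\beta<1$. For independent draws from the prior, $V^TV'$ is distributed as a corner of a Haar matrix in $\mathcal O(k)$. Let $\Gamma$ be a $d\times d$ standard Gaussian matrix. Lemma 3 in dimension $k$ gives

$$\mathbb E\,e^{\beta kq/2}=\mathbb E\,e^{\sqrt{\beta k}\langle\Gamma,V^TV'\rangle}\le\mathbb E\,e^{\beta\|\Gamma\|^2/2}=(1-\beta)^{-d^2/2}.$$

Now let $X$ be the true cloud and draw $X'$ from the posterior. The triple $(X,X',\mathcal Y)$ has density $L_XL_{X'}/\bar L$ with respect to two independent prior draws and pure noise. Since $\mathbb P(\bar L<\varepsilon)\le\varepsilon$,

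$$\mathbb P(q>\varepsilon d)\le\varepsilon+\varepsilon^{-1}e^{-(\beta-\alpha)\varepsilon kd/2}(1-\beta)^{-d^2/2}=\varepsilon+o(1).$$

As $q\le d$, we get $\mathbb E\|\bar P\|^2=\mathbb Eq=o(d)$. Hence $\mathbb E\langle\bar P,\Pi\rangle=o(d)$ for every $\Pi$.

*(c)* By monotonicity of $\ell$, it suffices to treat $a>1$. Since $\gamma/\theta=\theta/d$, we have $s^2=o(d)$. Insert $\bar Q_i=Y_iX^T/d+D_i$ in (11). The linear part contributes $(Ns^2/d)P\hat G(I-P)$, and

$$P\hat G(I-P)=P\hat G-s^2P-P(\hat G-G)P .$$

With $\lambda_*=s^2+\theta^2/s^2$, identity (11) becomes

$$\bar P(\lambda_*I-\hat G)=\frac{\theta^2d}{s^2k}I-\mathbb E[P(\hat G-G)P\mid\mathcal Y]+\frac d{Ns^2}\mathbb E\Big[X^T\sum_iD_i^TY_i(I-P)\,\Big|\,\mathcal Y\Big].$$

The squared $L^2$ norms of the three terms are at most

$$\frac{\theta^4d^2}{s^4k},\qquad\frac{d(d+1)(d+2s^2)}N,\qquad\theta^2s^2 .$$

The second bound is the total variance of $V^T\hat GV$ given $V$. The third follows from (12) and Lemma 4. All three are $o(d\theta^2)$.

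Now $\lambda_*/\theta\to a+1/a>2$, while $\lambda_{d+1}\le(2+o_{\mathbb P}(1))\theta$ by (6). Since $\|\bar P\|^2\le d$ always, it follows that $\mathbb E\|\bar P(I-\hat P)\|^2=o(d)$. For every $\Pi$,

$$\langle\bar P,\Pi\rangle\le\langle\hat P\bar P\hat P,\Pi\rangle+2\sqrt d\,\|\bar P(I-\hat P)\|\le\langle\bar P,\hat P\rangle+2\sqrt d\,\|\bar P(I-\hat P)\| .$$

So $\hat P$ attains $\ell(s)$ up to $o(1)$. The second part of Lemma 2 gives the value $a^{-2}$. ∎

### 4.4 Matching the bounds across noise regimes

*Proof of Theorem 3.* The upper bound follows from Proposition 2 and $r\le\omega$. For the lower bound we use (10) twice. Proposition 4(a) with $s^2/\gamma\to\infty$ gives $(1-o(1))d\gamma$. Proposition 4(b) with $s^2=(1-\varepsilon)\theta$ gives $(1-\varepsilon-o(1))d\theta$. ∎

*Proof of Theorem 2.* For part 1, write $m=m_d(\eta/\sigma)$ and $M=\min\{1,\theta,\gamma/m\}$. By (9),

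$$\max\{\gamma,\theta^2/\eta^2\}\le\gamma/m\le\gamma+\theta^2/\eta^2. \tag{13}$$

The zero estimator has risk at most $d$. If $\theta\to\infty$, then $M=1$ eventually, and Proposition 4(b) with $s=1$ gives the matching lower bound. We may therefore assume that $\theta$ is bounded. Either hypothesis then implies

$$\frac\gamma\theta=\frac\theta{d\sigma^2}=\sqrt{\frac k{Nd}}\to0 .$$

Suppose first that $\theta=o(\eta^2)$. Then $M=\gamma/m$ eventually, and $M=o(\eta^2)$. Proposition 4(a) with $s=\eta$ gives the lower bound. If $\eta^2/(d\sigma^2)$ tends to $0$ or $\infty$, one term in Proposition 1 dominates, and (13) gives the upper bound. Otherwise Proposition 3 gives it.

Suppose next that $\eta^2=O(\theta)$. Let $x_*$ be the point of $[\eta^2,1]$ nearest to $\theta$. Then $x_*\asymp\theta$, and by (13),

$$M\sim\min\{1,\theta,\theta^2/\eta^2\}=\min\{x_*,\theta^2/x_*\}.$$

Proposition 4(b) or 4(c) with $s^2=x_*$ gives the lower bound. For $x\ge\eta^2$ we have $r(x)\le\min\{\theta,\theta^2/\eta^2\}+\gamma$. So Algorithm 2 or the zero estimator gives the upper bound.

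For part 2 we have $\theta=o(\gamma)$. Proposition 4(a) with $s=1$ gives the lower bound. If $\gamma\to\infty$, the zero estimator matches it. Otherwise use Proposition 2, the bound $r(x)\le\gamma x/(x+\gamma)+o(\gamma)$, and Jensen's inequality with $\sum_js_j(X)^2\le d$. ∎

## 5. Perspectives

Our results leave the sharp constant open in two regions.

First, when $d=o(k)$, Theorem 2 omits only the window where $k\asymp Nd$ and $d\sigma^2$ stays bounded. This window lies outside the high noise regime, and Theorem 3 covers it for unrestricted clouds. For $\mathcal X_\eta$ we expect a variational formula of the kind surveyed in [11].

Second, when $d\asymp k$, we need the hypotheses of Theorem 1. If the error is comparable to the signal, the error inside the row space is neither negligible nor described by a linearization. We do not expect an elementary formula there.

It would also be interesting to find one estimator that attains all of these constants without knowing $\eta$ or $\sigma$.

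## Appendix A. The Laplace transform of Haar measure

*Proof of Lemma 3.* Fix $\mu>1/d$. Since $F$ grows at most linearly, $F(A)-\mu\|A\|^2/2$ has a maximizer. By invariance we may take it to be $A=\operatorname{diag}(a_i)$ with $a_i\ge0$. Let $\mathbb E_A$ denote expectation under the Haar measure tilted by $e^{\langle A,Q\rangle}$. Stationarity gives $\mathbb E_AQ=\mu A$. We claim that all the $a_i$ are equal.

Differentiate the Haar integral of $Q_{ji}e^{\langle A,Q\rangle}$ along a rotation of rows $i$ and $j$. This gives

$$\mu a_i=a_i\mathbb E_AQ_{ji}^2-a_j\mathbb E_A[Q_{ij}Q_{ji}].$$

The tilted law is invariant under transposition. Multiply the display by $a_i$, and subtract the same expression with $i$ and $j$ exchanged. We find that $\mathbb E_AQ_{ij}^2=\mu$ whenever $a_i\ne a_j$.

Suppose that $\{i:a_i=a_1\}$ has $p<d$ elements. Let $\Pi$ be its coordinate projector and put $B=\Pi-(p/d)I$. Since the rows of $Q$ are unit vectors,

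$$\mathbb E_A\langle B,QBQ^T\rangle=p-\mu p(d-p)-\frac{p^2}d=p(d-p)\Big(\frac1d-\mu\Big)<0 .$$

On the other hand, $\langle A,Q\rangle=\langle A^{1/2},QA^{1/2}\rangle$. So for each $n$, the product $\langle B,QBQ^T\rangle\langle A,Q\rangle^n$ has the form $\langle w,\pi(Q)w\rangle$, where $\pi$ is an orthogonal tensor representation. Its Haar mean is the squared norm of the projection of $w$ onto the invariant vectors, which is nonnegative. Expanding the exponential gives a contradiction.

Thus $A=aI$. The moment $\mathbb E(\operatorname{Tr}Q)^n$ is the dimension of the space of invariant tensors in $(\mathbb R^d)^{\otimes n}$. By the first fundamental theorem for $\mathcal O(d)$, pairings of the $n$ indices span this space. So the moment is $0$ for odd $n$ and at most $(n-1)!!$ for even $n$. Hence $F(aI)\le a^2/2\le\mu\|A\|^2/2$, and the maximum is at most zero. Let $\mu\downarrow1/d$. ∎

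## Appendix B. The leading eigenspace

*Proof of Lemma 2.* It suffices to consider sequences along which

$$s^2/\omega\to a\in[0,\infty],\qquad\gamma/\omega\to b,\qquad\theta/\omega\to h .$$

If $a\le h$, the bound follows from $x-r(x)\le2(x-\theta)_+$.

Otherwise, rotate $X$ so that its rows are its scaled right singular vectors. Let $y=sv+\sigma z/\sqrt N$, with $z$ standard Gaussian, be the row of $\check X$ corresponding to $v$. The other rows of $\check X$, together with $W$, are independent of $y$. Their joint law is invariant under orthogonal maps that fix the other $d-1$ singular vectors. In quadratic forms built from them, we may therefore replace $v$ by an independent uniform unit vector in a subspace of dimension $k-d+1$.

*The case $a=\infty$.* Let $y_\perp$ be the component of $y$ orthogonal to the other rows. The projection of $v$ onto their span has mean square at most $d/(k-d+1)\to0$. Also $\mathbb E\|y-sv\|^2=\gamma$. Hence $\|y_\perp\|^2/\omega\to\infty$ in probability. Since $\check X^T\check Xy_\perp=\|y_\perp\|^2y$ and $yy^T\preceq\check X^T\check X$, inequality (7) gives

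$$\|(I-\hat P)y\|^2\le\min\big\{2\|W\|_{\rm op},\ 4\|W\|_{\rm op}^2/\|y_\perp\|^2\big\}.$$

By (5), the expectation is $o(\omega)$. So $s^2\mathbb E\|(I-\hat P)v\|^2\le\gamma+o(\omega)=r(s^2)+o(\omega)$.

*The case $h<a<\infty$.* Let $T=(\hat G-yy^T)/\omega$. Up to a perturbation of rank at most $2d=o(k)$, it is a centered and scaled Wishart matrix with $Nd$ degrees of freedom. Its empirical spectral law therefore converges in probability. The limit is:

- a centered and scaled Marchenko–Pastur law if $b,h>0$;
- the semicircle law on $[-2,2]$ if $b=0$ [20];
- the point mass at $0$ if $h=0$, since then $Nd=o(k)$ and $d\sigma^2=o(\omega)$.

In each case the limit $g(\zeta)$ of $k^{-1}\operatorname{Tr}(\zeta-T)^{-1}$ satisfies

$$\zeta=\frac1g+\frac{h^2g}{1-bg}, \tag{14}$$

and decreases from $1/(b+h)$ to $0$ on $(b+2h,\infty)$.

For nonreal $\zeta$, the resolvent $K=(\zeta-T)^{-1}$ is bounded. Concentration of quadratic forms gives, in probability,

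$$v^TKv\to g,\qquad v^TKy/\sqrt\omega\to\sqrt a\,g,\qquad y^TKy/\omega\to(a+b)g .$$

By the Sherman–Morrison formula,

$$v^T(\zeta-\hat G/\omega)^{-1}v\to g+\frac{ag^2}{1-(a+b)g}.$$

So the spectral measure of $\hat G/\omega$ at $v$ converges weakly, in probability, to the measure $\nu$ with this transform. By (14), the transform has a pole at $\zeta_*=a+b+h^2/a>b+2h$. There $1/g'=-(a+b)^2(1-h^2/a^2)$, so

$$\nu(\{\zeta_*\})=\frac{a^2-h^2}{a(a+b)}.$$

By (6), $\|\hat Pv\|^2\ge\nu(\{\zeta_*\})-o_{\mathbb P}(1)$. This proves the first claim, because $a(1-\nu(\{\zeta_*\}))=(ab+h^2)/(a+b)$ is the limit of $r(s^2)/\omega$.

For the second claim, $b=0$ and $h=1$. The transform is $g/(1-ag)$ and $g(2)=1$, so $\nu$ has no other mass on $[2,\infty)$. Since $d=o(k)$, convergence to the semicircle law gives $\lambda_d/\omega\ge2-o_{\mathbb P}(1)$. Hence also $\|\hat Pv\|^2\le1-a^{-2}+o_{\mathbb P}(1)$. ∎

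## Appendix C. The one-step estimator

Here $\sigma=1$ and $\eta^2/d\to t\in(0,\infty)$. By (9), $m=m_d(\eta)$ is bounded away from zero. We first construct the denoiser.

**Lemma 5.** *Let $Z=\eta Q+E$ and $\bar Q=\mathbb E[Q\mid Z]$. For each $\varepsilon'>0$ there are a constant $L$ and $(L/\sqrt d)$-Lipschitz maps $f$ into the unit ball of the operator norm such that, eventually, $\mathbb E\|f(Z)-\bar Q\|^2\le\varepsilon'^2d$.*

*Proof.* If $d$ is bounded, take $f(Z)=\nabla F(\eta Z)$. This is Lipschitz because the Hessian of $F$ is a covariance of norm at most $d$.

Suppose $d\to\infty$, and write $Z=\sqrt d\,U\operatorname{diag}(z_j)V^T$ for the singular value decomposition. Invariance and convexity of $F$ give $\bar Q=U\operatorname{diag}(q_j)V^T$, where the $q_j\in[0,1]$ are ordered like the $z_j$. The $z_j$ are distributed as the singular values of $(\eta I+E)/\sqrt d$. Their empirical law converges in probability to a deterministic law $\mu$ that has a density [21; 22, §3].

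Fix an integer $p$. Choose disjoint compact intervals $I_1,\dots,I_p\subset(0,\infty)$, each of $\mu$-measure $1/(p+1)$. Choose Lipschitz functions $\phi_b$ with values in $[0,1]$, equal to $1$ on $I_b$, whose supports are disjoint and avoid $0$. Put $\Phi_b(Z)=U\operatorname{diag}(\phi_b(z_j))V^T$.

The matrices $\Phi_b(Z)$ are mutually orthogonal. Each $\Phi_b$ is $O(d^{-1/2})$-Lipschitz. To see this, apply the odd extension of $\phi_b$ to the symmetric dilation of $Z/\sqrt d$, and recall that functional calculus preserves Lipschitz constants in Frobenius norm.

By monotonicity, the oscillations of the $q_j$ over the intervals $I_b$ sum to at most $1$. Approximate the $q_j$ by a constant in $[0,1]$ on each interval. This shows that the squared distance from $\bar Q$ to the span of the $\Phi_b$ is at most $d\,(2/(p+1)+o_{\mathbb P}(1))$.

The projection of $\bar Q$ onto this span has coefficients $\langle\bar Q,\Phi_b\rangle/\|\Phi_b\|^2$. For the denominator, $\|\Phi_b\|^2/d\to\int\phi_b^2\,d\mu>0$ in probability. The numerator is the conditional expectation, given $Z$, of

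$$\langle Q,\Phi_b(Z)\rangle=\operatorname{Tr}\Phi_b(\eta I+Q^TE).$$

This is an $O(1)$-Lipschitz function of the Gaussian matrix $Q^TE$, so it has variance $O(1)$ by the Poincaré inequality. The coefficients are therefore within $o_{\mathbb P}(1)$ of deterministic numbers $\beta_b$.

Let $f$ be the projection of $\sum_b\beta_b\Phi_b$ onto the unit ball of the operator norm. This ball is convex and contains $\bar Q$. Bounded convergence gives $\limsup\mathbb E\|f-\bar Q\|^2/d\le2/(p+1)$, and we take $p$ large. ∎

*Proof of Proposition 3.* We have $\gamma=o(d)$ and $N\to\infty$. Implicit constants below may depend on $\varepsilon$ and $t$.

*First batch.* Let $\xi=\|X(I-\hat P)\|_{\rm op}$ and $\xi_0=\|\check X-X\|_{\rm op}$. If $\xi_0\le\eta/2$, then (7) gives $\|\check X(I-\hat P)\|_{\rm op}\le4\|W\|_{\rm op}/\eta$. Otherwise (7) bounds the same norm by $\sqrt{2\|W\|_{\rm op}}\le\|W\|_{\rm op}/\eta+\xi_0$. In both cases

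$$\xi\le2\xi_0+4\|W\|_{\rm op}/\eta,$$

so $\mathbb E\xi^4=O(\gamma^2)$ by (5).

*Second batch.* Let $A=X\hat V$, so that $AA^T\succeq(\eta^2-\xi^2)I$. Condition on the first batch, and use $d$ in place of $k$. Apply Proposition 1 when $\xi\le\eta/2$, and (8) otherwise. This gives

$$\mathbb E\rho^2(A,\tilde A)=O(d^2/N)+O(d^2/\sqrt N)\,\mathbb P(\xi>\eta/2)=o(d\gamma).$$

The vector of singular values is 1-Lipschitz for $\rho$, and $\eta-s_j(A)\le\xi^2/\eta$. Hence $\|\hat A-\tilde A\|\le\rho(A,\tilde A)+\sqrt d\,\xi^2/\eta$. So $\Delta=\rho(A,\hat A)$ satisfies $\mathbb E\Delta^2=o(d\gamma)$.

*Third batch.* Condition on the first two batches. Rotating $X$ does not change the law of the third batch, so we may assume $\|A-\hat A\|=\Delta$. Since $\|B\|_{\rm op}\le1$,

$$Z_i=\eta Q_i+\tilde E_i+Q_i(A-\hat A)B,$$

where $\tilde E_i$ is standard Gaussian and independent of $Q_i$ and $E_i(I-\hat P)$. Let $\bar Q_i=\mathbb E[Q_i\mid\eta Q_i+\tilde E_i]$. By Lemma 5,

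$$\|f(Z_i)-\bar Q_i\|_{L^2}\le e\sqrt d,\qquad e=\min\{2,\varepsilon'+L\Delta/d\}.$$

With $K=(nm)^{-1}\sum_if(Z_i)^TQ_i$, the error is

$$\hat X-X=(\hat A-A)\hat V^T+(K-I)X(I-\hat P)+\frac1{nm}\sum_if(Z_i)^TE_i(I-\hat P).$$

By invariance, $\mathbb E[\bar Q_i^TQ_i]=\mathbb E[\bar Q_i^T\bar Q_i]=mI$. So the conditional $L^2$ norms of the three terms are at most

$$\Delta,\qquad\frac{\sqrt d\,\xi}m\big(e+n^{-1/2}\big),\qquad\frac{\sqrt m+e}m\sqrt{\frac{dk}n}.$$

Now average over the first two batches. The variable $e$ is bounded and is at most $\varepsilon'+o_{\mathbb P}(1)$, and $\mathbb E\xi^4=O(\gamma^2)$. Therefore

$$\Big(\frac{\mathbb E\rho^2(X,\hat X)}{d\gamma/m}\Big)^{1/2}\le\frac1{\sqrt{1-2\varepsilon}}+O(\varepsilon')+o(1),$$

where the constant in $O(\varepsilon')$ does not depend on $L$. Choosing $\varepsilon'$ small in terms of $\varepsilon$ and $t$ completes the proof. ∎
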